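# A spectral gap for the bosonic Schwinger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The confining dynamics of the bosonic Schwinger model has been attributed to a spectral gap that survives at zero boson mass. We prove a gap, uniform in the length of the chain, outside a bounded rectangle of the parameter plane. For bare mass $m$ and charge $q$, it obeys $\Delta^2\ge 3m^2-q^2/4\pi$ at every lattice spacing $a$. For all $m\ge0$, it is at least of order $q\sqrt{\ln(1/aq)}$ on fine lattices and of order $1/a$ on coarse ones. Massless bosons thus acquire a gap at both weak and strong coupling. No Hilbert space is truncated.

## I. Introduction

Gauge theories with bosonic matter are natural targets for cold-atom quantum simulators [1]. A basic example is the bosonic Schwinger model (BSM), or scalar electrodynamics in 1+1 dimensions. Refs. [1,2] state that its spectrum is gapped for all parameters, including zero bare mass, and base their picture of confinement on this. As far as we know, the evidence is numerical. The statement is not automatic, since the same chain has phase transitions once a Higgs potential is added [3].

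General stability theorems for gapped chains [4] need hopping that is weak relative to the on-site energy. In the BSM that ratio equals one at zero mass and tends to one in the continuum limit. Constructive work on the Abelian Higgs model has produced continuum limits and ultraviolet bounds [5–7]. It has also produced gaps for massive matter in an external gauge field [8] and in the Higgs regime [9]. We know of no earlier proof in which a dynamical gauge field gaps bosons that have no potential at all.

Section II states the result and expresses the model through loops. Section III treats massive bosons by convexity. Section IV develops a cluster expansion that needs no bare mass, and Section V applies it at weak and strong coupling. Section VI describes what remains open.

## II. Bosonic Schwinger model

On an open chain of $N$ sites the Hamiltonian of Refs. [1,2] is

$$
\begin{aligned}
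\hat H={}&\sum_j\hat L_j^2+2\sqrt{x\big((m/q)^2+2x\big)}\sum_j\big(\hat a_j^\dagger\hat a_j+\hat b_j\hat b_j^\dagger\big)\\
&-\frac{x^{3/2}}{\sqrt{(m/q)^2+2x}}\sum_j\Big[(\hat a_{j+1}^\dagger+\hat b_{j+1})\hat U_j(\hat a_j+\hat b_j^\dagger)+\text{H.c.}\Big],
\end{aligned}\tag{1}
$$

with $x=1/(aq)^2$. We impose the Gauss law, with zero electric field outside the chain. Let $\Delta$ be the gap of $H=(aq^2/2)\hat H$, the Hamiltonian in physical units.

**Theorem:** *There are absolute constants $c,x_-,x_+>0$ such that, for all $N\ge3$, $q>0$ and $m\ge0$, the ground state is unique and*

$$\Delta^2\ge 3m^2-\frac{q^2}{4\pi}\qquad\text{for every }x,\tag{2}$$

$$\Delta\ge c\,q\sqrt{\ln x}\qquad\text{for }x\ge x_+,\tag{3}$$

$$\Delta\ge c\,q\sqrt x\qquad\text{for }x\le x_-.\tag{4}$$

From now on $a=1$, so $x=1/q^2$. The letter $C$ denotes absolute constants unless stated otherwise. Put $\omega^2=m^2+2$ and $\phi_j=(\hat a_j+\hat b_j^\dagger)/\sqrt{2\omega}$. Eliminating the links gives

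$$
H=H_0+\frac{q^2}{2}\sum_{j<N}L_j^2,\qquad
H_0=\sum_j(\pi_j^\dagger\pi_j+\omega^2\phi_j^\dagger\phi_j)-\sum_{j<N}(\phi_{j+1}^\dagger\phi_j+\text{H.c.}).
$$

Here $L_j=Q_1+\dots+Q_j$, and $Q_j$ rotates the phase of $\phi_j$. The physical space is the sector $\sum_jQ_j=0$ of $L^2(\mathbb C^N)$, and the spectrum is discrete.

**Loop representation:** We use the loop expansion of Refs. [10,5,6], in continuous time.

Consider paths $(j(u),t(u))$ in $\mathbb Z\times\mathbb R$. The site $j$ jumps to each neighbour at rate one, and $t$ is a Brownian motion of variance $2u$. Let $P^s_{y,z}$ be the measure on paths of duration $s$ from $y$ to $z$. Its mass is $p_s(y,z)\le C/s$. Integrals $\int dz$ include the sum over sites.

Let $F$ be white noise on (links)$\,\times\,\mathbb R$, with $\mathbb E F(f)^2=q^2\|f\|^2$. Let $A_j(t)$ be its time integral on the link $(j,j+1)$. Each jump across this link carries a phase $e^{\pm iA_j(t)}$, and $W_\gamma$ is the product of these phases along a path $\gamma$. For a loop, $W_\gamma=e^{iF(w_\gamma)}$, where $w_\gamma$ is the winding number.

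The integral $\int P^s_{y,z}W_\gamma$ is the heat kernel of the operator $M$ with quadratic form

$$\mathcal E(\phi)=\sum_j\int dt\,\Big(|\partial_t\phi_j|^2+|\phi_{j+1}-e^{iA_j}\phi_j|^2\Big).\tag{5}$$

Keeping only paths inside a region imposes Dirichlet conditions there. In the window $\mathcal R=\{1,\dots,N\}\times(-\beta,\beta)$, define

$$
\mu(d\gamma)=\int_0^\infty\frac{ds}{s}e^{-m^2s}\int dz\,P^s_{z,z}(d\gamma)\,\mathbf 1_{\gamma\subset\mathcal R},\qquad
U(F)=\int_{\gamma\text{ jumps}}\mu(d\gamma)\cos F(w_\gamma).
$$

Then $e^{-U}=\det[(M+m^2)(-\partial_t^2+\omega^2)^{-1}]$ on $\mathcal R$. The expansion of $U$ in the number of jumps converges geometrically, because the hopping matrix has norm less than $2\le\omega^2$. So $U$ is smooth, with bounded derivatives.

For real $g_j$, put $H_g=H_0+\frac{q^2}{2}\sum_j(L_j+g_j)^2$. If $\xi$ is a centred Gaussian of variance $q^2\delta$, then

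$$e^{-\delta q^2(L_j+g_j)^2/2}=\mathbb E\,e^{i\xi(L_j+g_j)}.$$

Insert this in the Trotter formula and commute the rotations through the hopping terms. This produces the phases $e^{iA_j(t)}$, and it has two consequences.

First, the kernel of $e^{-tH}$ is an average of strictly positive Gaussian kernels. The ground state $\Omega$ is therefore unique and strictly positive.

Second, let $g_j(t)$ be step functions. The time-ordered evolution by $H_{g(t)}$ over $(-\beta,\beta)$, from $\phi=0$ to $\phi=0$, equals $\mathbb E\,e^{U+iF(g)}$ times a constant independent of $g$.

We write $\nu$ for the law of $F$ reweighted by $e^U$.

**Lemma 1:** *Let $O=e^{iF(g)}$ and $O'=e^{iF(g')}$, for any compactly supported step functions $g,g'$. Let $O'_t$ be the time translate of $O'$. If $|\mathrm{Cov}_\nu(O,O'_t)|\le Ce^{-\kappa t}$, with $C$ independent of $t$ and of large $\beta$, then $\Delta\ge\kappa$. Here $C$ may depend on all other data.*

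*Proof.* Let $v$ be obtained from $\Omega$ by applying finitely many factors $e^{-\tau H_g}$. Choose $g'$ to be the time reflection of $g$ and let $\beta\to\infty$. This gives

$$\langle v,e^{-t(H-E_0)}v\rangle-|\langle v,\Omega\rangle|^2\le Ce^{-\kappa t}.$$

So $v$ has no spectral weight at excitation energies in $(0,\kappa)$. It remains to show that such vectors span the physical space.

The projection $\Pi$ onto their closed span commutes with every $H_g$ and with the total charge. By Trotter's formula it commutes with all $Q_j$ and with $H_0$.

The quadratic Hamiltonians whose unitary groups commute with $\Pi$ form a Lie algebra, which we complexify. Decomposing $H_0$ under the charges $Q_j$ shows that this algebra contains the on-site part $h_0$ and each hopping term separately. For $j<k$,

$$\big[[h_0,\phi_j^\dagger\phi_k],\phi_k^\dagger\phi_{k+1}\big]=-\phi_j^\dagger\phi_{k+1},$$

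so it contains all $\phi_j^\dagger\phi_k$ with $j\ne k$.

For $N\ge3$, these functions determine $\phi$ up to a global phase almost everywhere. Hence $\Pi$ commutes with multiplication by every bounded phase-invariant function. Its range contains $\Omega>0$, so it is the whole physical space. ∎

## III. Massive bosons at any lattice spacing

Both parts of the proof use the following winding estimates. Write $\bar t=s^{-1}\int_0^st(u)\,du$ for the mean time of a loop.

**Lemma 2:** *For real $f$ and $\kappa$,*

$$\int dz\int P^s_{z,z}\;e^{-2\kappa\bar t}\langle e^{\kappa t}f,w_\gamma\rangle^2\le\frac{s}{12\pi}e^{\kappa^2s/3}\|f\|^2,\tag{6}$$

$$\int P^s_{z,z}\,\|w_\gamma\|^2\le C\ln(2+s).\tag{7}$$

*Proof.* The walk has transition probabilities $r_s(n)=e^{-2s}I_n(2s)$. Using $1-r^2\le2(1-r)$ in $I_1(y)=\frac y\pi\int_{-1}^1e^{yr}\sqrt{1-r^2}\,dr$ gives $r_s(1)\le(4\pi s)^{-1/2}$.

Take $f$ compactly supported and let $G_j'=e^{\kappa t}f_j$. Suppose the loop crosses links $j_i$, in directions $\sigma_i=\pm1$, at proper times $u_i$. Up to sign,

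$$\langle e^{\kappa t}f,w_\gamma\rangle=\sum_i\sigma_iG_{j_i}(t(u_i)).$$

The signs on each link add to zero. We may therefore replace $G_j(t(u))$ by $\alpha_j(u)$, its deviation from its average over $u$.

Fix $t(\cdot)$ and integrate the square over all closed walks. The diagonal terms give $2r_s(1)\sum_j\int\alpha_j^2\,du$. The other terms give

$$\int_0^s\!\!\int_0^s du\,du'\;\mathrm{Tr}\big[e^{-(s-v)h}J(u)e^{-vh}J(u')\big],\qquad v=u-u'\bmod s.$$

Here $-h$ is the lattice Laplacian and $J=\sum_j\alpha_j(|j+1\rangle\langle j|-|j\rangle\langle j+1|)$.

This expression is nonpositive, by the positivity of Duhamel functions [11]. To see this, expand in plane waves of energies $E,E'$ and in frequencies $k\in2\pi\mathbb Z/s$. Since $J$ is real and antisymmetric, each mode contributes a nonpositive multiple of

$$\mathrm{Re}\int_0^se^{-(s-v)E-vE'+ikv}dv=\frac{(e^{-sE}-e^{-sE'})(E'-E)}{(E'-E)^2+k^2}\ge0 .$$

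We now integrate the diagonal terms over $t(\cdot)$, using

$$\int\alpha_j^2\,du=\frac1{2s}\iint|G_j(t(u))-G_j(t(u'))|^2du\,du'.$$

Write $t(u)=\bar t+\tau_u$. Young's inequality bounds the integral over $\bar t$, including the factor $e^{-2\kappa\bar t}$, by $\|f_j\|^2\big(\int_{\tau_{u'}}^{\tau_u}e^{\kappa r}dr\big)^2$.

For the Brownian bridge, $\mathrm{Var}\,\tau_u=s/6$ and $\mathrm{Var}(\tau_u-\tau_{u'})=2s\rho(1-\rho)$, where $\rho=|u-u'|/s$. Therefore

$$\mathbb E\Big(\int_{\tau_{u'}}^{\tau_u}e^{\kappa r}dr\Big)^2=\frac{2e^{\kappa^2s/3}}{\kappa^2}\big(1-e^{-\kappa^2s\rho(1-\rho)}\big)\le2s\rho(1-\rho)e^{\kappa^2s/3}.$$

The average of $\rho(1-\rho)$ is $1/6$, and the bridge has mass $(4\pi s)^{-1/2}$. The total is at most $\frac{s^2}{3}r_s(1)(4\pi s)^{-1/2}e^{\kappa^2s/3}\|f\|^2$, which proves (6).

For (7), use $\|w_\gamma\|^2=-\frac12\sum\sigma_i\sigma_{i'}|t(u_i)-t(u_{i'})|$, summed over ordered pairs of jumps on the same link. The left side of (7) then equals

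$$\frac{s}{\sqrt{4\pi s}}\int_0^s\big[r_v(0)r_{s-v}(0)-r_v(1)r_{s-v}(1)\big]\,\mathbb E|t(v)-t(0)|\,dv .$$

By symmetry it suffices to treat $v\le s/2$. The Fourier integral for $r_v$ gives $r_v(0)\le Cv^{-1/2}$ and $0\le r_v(0)-r_v(1)\le C(1+v)^{-3/2}$. So the bracket is at most

$$Cs^{-1/2}(1+v)^{-3/2}+Cv^{-1/2}s^{-3/2}.$$

Since $\mathbb E|t(v)-t(0)|\le\sqrt{2v}$, Eq. (7) follows. ∎

**Proof of Eq. (2):** The Hessian of $U$ is

$$\nabla^2U(f,f')=-\int\mu(d\gamma)\cos F(w_\gamma)\,\langle f,w_\gamma\rangle\langle f',w_\gamma\rangle .$$

Apply Cauchy–Schwarz, and then (6) with $\kappa$ and with $-\kappa$. For every $F$ and $\kappa^2<3m^2$,

$$\big|\nabla^2U(e^{\kappa t}f,e^{-\kappa t}f')\big|\le\frac{\|f\|\,\|f'\|}{12\pi(m^2-\kappa^2/3)}.\tag{8}$$

The constant is smaller than $1/q^2$ precisely when $\kappa^2<3m^2-q^2/4\pi$. Fix such a $\kappa>0$.

Project $F$ onto functions that are constant on time intervals of length $\delta$. The measure is now finite dimensional and strictly log-concave. The Helffer–Sjöstrand formula [12] states that

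$$\mathrm{Cov}_\nu(O,O'_t)=\mathbb E_\nu\big[\nabla O'_t\cdot\mathcal A^{-1}\nabla O\big],\qquad \mathcal A=\mathcal L+q^{-2}-\nabla^2U .$$

Here $\mathcal L\ge0$ is the operator of the Dirichlet form of $\nu$, acting on each component.

Following Combes and Thomas [13], let $\mathsf D$ be multiplication by the step approximation of $e^{\kappa t}$. It commutes with $\mathcal L$, and using it in (8) costs at most a factor $e^{2\kappa\delta}$. For small $\delta$, the symmetric part of $\mathsf D\mathcal A\mathsf D^{-1}$ is therefore at least some $\epsilon>0$, independent of $\delta$ and $\beta$. Thus

$$|\mathrm{Cov}_\nu(O,O'_t)|\le\epsilon^{-1}\|\mathsf D\nabla O\|\,\|\mathsf D^{-1}\nabla O'_t\|\le C(g,g',\kappa,\epsilon)\,e^{-\kappa t}.$$

Let $\delta\to0$ by bounded convergence and apply Lemma 1. ∎

## IV. A cluster expansion without bare mass

At $m=0$, long loops are damped only by cancellation of their phases, and this fails in rare regions where the field is nearly flat. We isolate these regions, in the spirit of large-field expansions [9].

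Tile $\mathbb Z\times\mathbb R$ by $\ell\times\ell$ blocks, with integer $\ell\ge2$. Assign each link to its left site. Let $\mathcal B$ be the rectangle of blocks meeting $\mathcal R$. Blocks are adjacent if they share an edge, and distances between blocks are measured in the maximum norm.

The *trace* of a path is the connected set of blocks in which it spends positive time. For a connected set $X$, let $\mathrm{Int}\,X$ be the union of the bounded components of its complement. The *hull* of $X$ is $X\cup\mathrm{Int}\,X$. A loop with trace in $X$ has zero winding outside this hull.

Two constants $n_0$ and $\Theta$ will be fixed below. A block $b$ is *good* if

$$\mathcal E_b(\phi)\ge(\Theta/\ell)^2\|\phi\|_b^2\quad\text{for all }\phi,$$

and *bad* otherwise. Here $\mathcal E_b$ is the part of (5) lying entirely within $b$, with free boundary conditions. By gauge invariance, goodness depends only on $F$ in $b$.

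Up to an additive constant, $U=\sum_bV_b+\sum_\Gamma R_\Gamma$, with the following terms.

- $V_b$ collects the jumping loops that are rooted in $b$, have $s\le2\ell^2$, and visit at most $n_0$ blocks. We subtract its white-noise mean. Its *support* is the square of side $2n_0+1$ centred at $b$, intersected with $\mathcal B$.
- $R_\Gamma$ collects the loops with trace $\Gamma$ and either $s>2\ell^2$ or $|\Gamma|>n_0$. Its support is $\Gamma$. We include loops without jumps here, since they only add a constant.

**Proposition 3:** *There are absolute constants $n_0,\Theta,K$ with the following property. Put $\chi_b=\mathbf 1_{b\text{ bad}}+|V_b|$. If $\mathbb E\,e^{K\chi_b}\le2$ for all $b$ and $\beta$, then $\Delta\ge1/\ell$.*

The expectation here is over plain white noise. In the proof we fix $\lambda=10^4$, and constants $C$ do not depend on $n_0$ or $\Theta$.

*Free paths.* To leave the $3\times3$ square around its current block, a path must move a distance $\ell$. By Doob's inequality, it does so within time $u$ with probability at most $4u/\ell^2$. Apply the strong Markov property at successive exits. The number $n(s)$ of blocks visited in time $s$ then obeys

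$$\mathbb P\big(n(s)>9r\big)\le(4s/\ell^2)^r/r!\,.$$

For $s\le\ell^2$ and large $n_0$, this gives

$$\mathbb E\lambda^{2n(s)}\le C,\qquad \mathbb E\big[\lambda^{2n(s)};\,n(s)>n_0/2\big]\le\epsilon(n_0)\,(s/\ell^2)^2,\tag{9}$$

where $\epsilon(n_0)\to0$ as $n_0\to\infty$.

For a path with both ends fixed, one of its two halves visits at least half of its blocks. Apply (9) to that half and $p_{s/2}\le C/s$ to the other. This shows that the symmetric kernel $k(y,z)=\int P^{\ell^2}_{y,z}\lambda^{|\text{trace}|}$ satisfies

$$k\le C/\ell^2,\qquad\int k(y,z)\,dy\le C.\tag{10}$$

It also bounds the loops rooted in one block with $s\le2\ell^2$ and $|\Gamma|>n_0$. Weighted by $\lambda^{|\Gamma|}$, their mass is at most

$$C\ell^2\int_0^{2\ell^2}\frac{ds}{s^2}\,\epsilon(n_0)\frac{s^2}{\ell^4}\le C\epsilon(n_0).\tag{11}$$

*Cancellation in good regions.* Fix $F$ and a set $X\subset\mathcal B$. Let $D$ consist of the blocks of $X$ within distance $n_0$ of a bad block of $X$. Let $K_S(y,y')$ be the integral of $W_\gamma$ over paths in $\mathcal R$ of duration $\ell^2$ and trace $S$. We claim that, for $y$ in the closure of $X\setminus D$,

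$$\sum_{S\subset X}\lambda^{|S|}\int|K_S(y,y')|\,dy'\le\theta:=\epsilon(n_0)+C(n_0)e^{-\Theta^2/2}.\tag{12}$$

The sets with $|S|>n_0$ are covered by (9). If $|S|\le n_0$, every block of $S$ is good. Inclusion–exclusion gives

$$K_S=\sum_{Y\subset S}(-1)^{|S\setminus Y|}e^{-\ell^2M_Y},$$

where $M_Y$ is the Dirichlet operator on $Y\cap\mathcal R$. Goodness implies $M_Y\ge\Theta^2/\ell^2$.

Split $e^{-\ell^2M_Y}$ into factors of durations $\ell^2/4$, $\ell^2/2$ and $\ell^2/4$. Bound the middle factor in operator norm and the outer ones by the free kernel. The kernel of the product is then at most $C\ell^{-2}e^{-\Theta^2/2}$. The number of choices of $S$ and $Y$ depends only on $n_0$, so (12) follows.

*Long loops.* Consider a loop with $s>2\ell^2$, root $z$ and trace in $X$. Set aside its final piece of duration $\ell^2$, and cut the rest into alternating *runs* and *steps*:

- A run continues until the path reaches the closure of $X\setminus D$. It may have zero duration.
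- A step follows each run and lasts for a time $\ell^2$.

Runs spend time only in $D$. Hence $\lambda^{|\Gamma\setminus D|}$ is bounded by the product of $\lambda^{|\text{trace}|}$ over the steps and the final piece.

Fix the endpoints, durations and traces of all pieces. Integrate the phase within each complete step, and only then take absolute values. The weight $e^{-m^2s}/s$ depends only on durations, so it does not interfere. By the strong Markov property and (12), each run followed by a complete step contributes at most $\theta$.

After the last complete step, if there is one, two cases remain.

1. The final piece starts during a run that has lasted a time $u$. By (10), $\int p_u(y,y')k(y',z)\,dy'\le C/(u+\ell^2)$. Since $1/s\le1/(u+\ell^2)$, integration over $u$ gives $C/\ell^2$.
2. The final piece interrupts a step. That step has weight at most $C$ and its duration ranges over $(0,\ell^2)$. Also $k\le C/\ell^2$ and $1/s\le1/\ell^2$. This again gives $C/\ell^2$.

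Integrating the root over a block $b$ gives at most $C\sum_{r\ge0}\theta^r$, where $r$ counts complete steps. If $b\notin D$, there is at least one complete step, so the sum starts at $r=1$.

Choose $n_0$ large, and then $\Theta$ large. Together with (11), we obtain for every $F$

$$\sum_{\Gamma\subset X}\lambda^{|\Gamma\setminus D|}\,|R_\Gamma|\le|X|+C|D|.\tag{13}$$

*Polymers.* Write each factor $e^{V_b}$ or $e^{R_\Gamma}$ as $1+f_i$, with support $S_i$. Include two more factors, $1+\vartheta O$ and $1+\vartheta'O'_t$. Their supports $S,S'$ are the complete rows of $\mathcal B$ covering the time intervals of the two observables. Take $|\vartheta|\le\lambda^{-|S|}$ and $|\vartheta'|\le\lambda^{-|S'|}$.

With $Z=\mathbb E\prod_i(1+f_i)$, the covariance in Lemma 1 is $\partial_\vartheta\partial_{\vartheta'}\ln Z$ at zero.

Expand the product and group the chosen terms into collections connected by overlapping supports. Let $f_X$ be the sum of $\prod f_i$ over such collections with union $X$. We call $X$ a polymer. Every block of $X\setminus D$ is covered by some support, so

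$$|f_X|\le\lambda^{-|X\setminus D|}\prod_{S_i\subset X}\big(1+\lambda^{|S_i\setminus D|}|f_i|\big).$$

Put $n_1=(2n_0+1)^2$. Then $|D|$ is at most $n_1$ times the number of bad blocks in $X$. Use (13), together with $1+\eta|e^r-1|\le e^{\eta|r|}$ for $\eta\ge1$. For an absolute constant $K'$,

$$|f_X|\le4\,(e/\lambda)^{|X|}\exp\Big(K'\sum_{b\in X}\mathbf 1_{b\text{ bad}}+K'\sum_{\mathrm{supp}V_b\subset X}|V_b|\Big).\tag{14}$$

The right side depends only on $F$ in $X$.

The variables $\chi_b$ split into $n_1$ families, each consisting of independent variables. Set $K=n_1K'$. By Hölder's inequality and the hypothesis, the right side of (14) has mean at most $4(2e/\lambda)^{|X|}\le200^{-|X|}$.

*Holes.* The function $f_X$ also depends on the flux in $\mathrm{Int}\,X$, so disjoint polymers need not be independent. We use the resummation of interiors from Pirogov–Sinai theory [14]. Define

$$\Phi_X=\prod_{S_i\subset\mathrm{Int}X}(1+f_i),\qquad\zeta(X)=\frac{\mathbb E[f_X\Phi_X]}{\mathbb E\,\Phi_X}.$$

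The supports $S,S'$ reach the boundary of $\mathcal B$, so they never lie in an interior. Thus $\Phi_X$ is positive. It depends only on $F$ in $\mathrm{Int}\,X$, and is therefore independent of the bound (14). It follows that

$$|\zeta(X)|\le200^{-|X|}.$$

Two disjoint polymers either have disjoint hulls, or one lies in the interior of the other. Fix the outermost polymers and resum everything in their interiors. Disjoint hulls carry independent noise, so each outermost polymer contributes $\zeta(X)\,\mathbb E\Phi_X$. Expanding $\mathbb E\Phi_X$ in the same way and iterating gives

$$Z=\sum_{\text{disjoint families}}\ \prod_X\zeta(X).$$

At most $(4e)^n$ connected sets of $n$ blocks contain a given block. Hence $\sum_{X\ni b}|\zeta(X)|e^{2|X|}\le1$.

Under this condition, the Kotecký–Preiss theorem [15] expresses $\ln Z$ as an absolutely convergent sum over clusters of overlapping polymers. Moreover, the clusters that meet a given block and have total size at least $n$ contribute at most $e^{-n}$.

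Only clusters covering both $S$ and $S'$ depend on both $\vartheta$ and $\vartheta'$. Their size is at least $t/\ell$ minus a constant. Cauchy's estimate bounds the covariance by $C(N,g,g',\ell)\,e^{-t/\ell}$, and Lemma 1 completes the proof. ∎

## V. Mass generation at weak and strong coupling

By Cauchy–Schwarz, the hypothesis of Proposition 3 holds in any limit in which

$$\mathbb P(b\text{ bad})\to0,\qquad\mathbb E\,e^{2K|V_b|}\to1 .$$

We check both statements uniformly in $m$, $N$, $\beta$ and $b$.

**Fine lattices:** Let $q\to0$. The mechanism is the logarithmic shift produced by a white-noise magnetic field, familiar from mass renormalization [5,16]. We need it as a lower bound that holds with high probability.

*Good blocks.* Choose $n=2^R$ with $\frac12q^{-1/4}<n\le q^{-1/4}$. Consider a square with sites $1,\dots,n$ and times in $[0,n]$, and choose the gauge $A_j(0)=0$. Except with probability $2ne^{-n/2}$, all its phases satisfy $|A_j(t)|\le\alpha:=qn$.

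Write $\phi=\phi_0+\eta$, with $\phi_0$ constant and $\eta$ of mean zero. Put

$$Y=\|\nabla\eta-i\phi_0A\|,$$

where $\nabla$ contains the link differences and time derivatives, and $A$ has only link components.

Let $h_j(t)$ vanish at $j=0,n$ and at $t=0,n$. Consider the vector field with link components $\partial_th_j$ and time components $h_{j-1}-h_j$. Summation by parts shows that it is orthogonal to every gradient, and that its product with $A$ is $-F(h)$. Hence

$$Y\ge|\phi_0|\,|F(h)|/\|\nabla h\|.$$

The modes $e_{kl}=\frac2n\sin\frac{\pi kj}{n}\sin\frac{\pi lt}{n}$, for $1\le k,l<n$, are orthonormal. Their gradients are orthogonal, with $\|\nabla e_{kl}\|^2\le\pi^2(k^2+l^2)/n^2$. Optimizing $h$ over their span gives

$$Y^2\ge|\phi_0|^2\frac{q^2n^2}{\pi^2}\sum_{k,l}\frac{\xi_{kl}^2}{k^2+l^2},$$

where the $\xi_{kl}=F(e_{kl})/q$ are independent standard Gaussians.

There are $\lfloor R/2\rfloor$ dyadic squares $2^r\le k,l<2^{r+1}$ with $\sqrt n\le2^r\le n/2$. On each of them, $\sum\xi_{kl}^2\ge4^r/2$ except with probability $e^{-n/16}$, by the Chernoff bound. Each then contributes at least $1/16$ to the sum. Outside these exceptional events,

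$$Y\ge\mathcal T|\phi_0|,\qquad\mathcal T=\frac{qn}{4\pi}\sqrt{\lfloor R/2\rfloor}.$$

The Poincaré inequality on the square gives

$$\|\eta\|\le\tfrac n2\|\nabla\eta\|\le\tfrac n2\big(Y+n\alpha|\phi_0|\big).$$

The covariant gradient of $\phi$ differs from $\nabla\eta-i\phi_0A$ by $\phi_0(e^{iA}-1-iA)+(e^{iA}-1)\eta$. The norm of this difference is at most

$$\tfrac12n\alpha^2|\phi_0|+\alpha\|\eta\|\le Y\big(\tfrac12qn^2+q^2n^4/\mathcal T\big)\le Cq^{1/4}Y .$$

For small $q$, the energy of the square is thus at least $Y^2/4$. Also $\|\phi\|\le n|\phi_0|+\|\eta\|\le2nY/\mathcal T$, because $\mathcal T$ and $n\alpha$ tend to zero. The lowest eigenvalue on the square is therefore at least

$$\Lambda^2:=\frac{\mathcal T^2}{16n^2}\asymp q^2\ln x .$$

Let $\ell$ be the smallest multiple of $n$ with $\ell\ge\Theta/\Lambda$. For small $q$ we have $\ell\le2\Theta/\Lambda$. A block is good if all its $n\times n$ squares satisfy the bound just proved. Their number is polynomial in $n$, while each fails with probability exponentially small in $n$. Hence $\mathbb P(b\text{ bad})\to0$.

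*Short loops.* Write $V_b=\int_0^{2\ell^2}\frac{ds}{s}e^{-m^2s}V_b^{(s)}$. Cauchy–Schwarz, Eq. (6) at $\kappa=0$, and $|\sin r|\le|r|$ give

$$\|\nabla V_b^{(s)}\|^2\le\frac{s}{12\pi}\int_bdz\int P^s_{z,z}\,F(w_\gamma)^2 .$$

For $p\ge2$, Minkowski's inequality and (7) bound the $L^{p/2}$ norm of the right side by $Cp\,q^2s\,\ell^2\ln(2+s)$.

Pisier's Gaussian inequality [17] states that $\|V-\mathbb EV\|_{L^p}\le Cq\sqrt p\,\|\nabla V\|_{L^p}$. It yields

$$\|V_b\|_{L^p}\le Cp\,q^2\ell\int_0^{2\ell^2}\frac{ds}{\sqrt s}\sqrt{\ln(2+s)}\le Cp\,q^2\ell^2\sqrt{\ln x}\le\frac{C\Theta^2\,p}{\sqrt{\ln x}} .$$

Summing the exponential series shows that $\mathbb Ee^{2K|V_b|}\to1$. Proposition 3 gives $\Delta\ge\Lambda/2\Theta$, which is Eq. (3). ∎

**Coarse lattices:** Let $q\to\infty$ and fix an integer $\ell\ge\max(2,2\Theta)$.

*Good blocks.* Put $\mathcal I_j(t)=\int_0^te^{iA_j}$, measuring time from the bottom of the block. This function is 1-Lipschitz, and $\mathbb E|\mathcal I_j(t)|^2\le4t/q^2$. So $\sup|\mathcal I_j|\to0$ in probability on the block.

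Integration by parts and the one-dimensional Sobolev inequality bound the sum of the cross terms in $\mathcal E_b$ by

$$C\sup_{j,t}|\mathcal I_j|\,\big(\|\phi\|_b^2+\|\partial_t\phi\|_b^2\big).$$

Every site has at least one link inside the block, so the other terms are at least $\|\phi\|_b^2+\|\partial_t\phi\|_b^2$. With probability tending to one, $\mathcal E_b\ge\frac12\|\phi\|_b^2$, and the block is good.

*Short loops.* Let $\mu_b$ be the loop measure at $m=0$, without the restriction to $\mathcal R$, on jumping loops rooted in $b$ with $s\le2\ell^2$. Such loops jump at least twice, so $\mu_b$ has finite mass. Thus $V_b$ is uniformly bounded, and

$$\mathbb EV_b^2\le\frac12\iint\mu_b(d\gamma)\,\mu_b(d\gamma')\sum_\pm e^{-q^2\|w_\gamma\pm w_{\gamma'}\|^2/2}.$$

Almost every pair of loops jumps at distinct times, so $w_\gamma\ne\pm w_{\gamma'}$. The right side therefore tends to zero by dominated convergence.

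Proposition 3 gives $\Delta\ge1/\ell$. Restoring the lattice spacing, and using $1/a=q\sqrt x$, we obtain Eq. (4). ∎

## VI. Conclusions and Outlook

The BSM has a unique ground state and a gap uniform in $N$ everywhere outside the rectangle

$$x_-<x<x_+,\qquad 0\le m/q\le(12\pi)^{-1/2}\approx0.163 .$$

At the mass $m/q=1.2$ displayed in Ref. [1], Eq. (2) gives $\Delta>2.05\,q$ for every lattice spacing. The free two-particle threshold there is $2.4\,q$.

Equation (3) also bears on the design of simulators. At fixed bare $m/q$, including zero, every physical excitation energy diverges in units of $q$ as $x\to\infty$. A continuum limit with finite meson masses therefore cannot be reached within $m^2\ge0$. This is a nonperturbative counterpart of the known logarithmic mass counterterm [5].

We have not proved the gap inside the rectangle, so the claim of Refs. [1,2] for all parameters is not fully settled. The constants $x_\pm$ are not explicit, and the result does not certify the massless point $x=2$ simulated in Ref. [2]. It also makes no statement about thermalization after a quench. In the remaining region the bosons are light and no expansion parameter is evident, so a finite-size criterion that could be checked numerically is a natural next step.
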